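\documentclass{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\cong}
\newcommand{\smsh}{\wedge}
\newcommand{\tensor}{\otimes}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HS}{\mathbb{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uZ}{\underline{\Z}}
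\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[The cohomology of $BT^n$ and $BU(n)$ for cyclic groups]
{The equivariant ordinary cohomology of $BT^n$ and $BU(n)$ for cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite cyclic group $G$ and every $n$, we determine the ordinary $G$-cohomology rings of $BT^n$ and $BU(n)$, with Burnside ring or constant coefficients, in the full extended grading of Costenoble and Waner. When $G$ has prime power order, the groups are the kernel and cokernel of one explicit map between groups of polynomials, and the general case is a fiber product of these. The calculation applies equally to flag varieties and other spaces whose fixed sets have even cohomology. We deduce that the splitting principle holds in even gradings for all cyclic groups, but that the cohomology of $BU(2)$ is not free over the cohomology of a point when the order of $G$ has a square factor.
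\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{CH:bu2} and \cite{CH:bt2}, Costenoble and Hudson calculated the $C_2$-equivariant ordinary cohomology of $BU(2)$ and $BT^2$, graded on representations of the fundamental groupoid as in \cite{CW}. Every vector bundle has an Euler class in that grading, which makes it the natural home for equivariant characteristic classes. They raise the problem of doing the same for all $BU(n)$ and $BT^n$. Here we solve that problem for every finite cyclic group $G$.

The earlier calculations for classifying spaces in the extended grading all concern groups of prime order: besides the two above, there are Costenoble's for $BU(1)$ \cite{Co:C2,Co:Cp} and that of Beaudry, Lewis, May, Pauli, and Tatum for $BO(1)$ \cite{BLMPT}. In the $RO(G)$ grading, Lewis \cite{Lewis} calculated the cohomology of projective spaces for groups of prime order, and Basu, Dey, and Karmakar \cite{BDK} treated projective spaces for other cyclic groups. Freeness theorems were proved by Ferland and Lewis \cite{FL} for prime order and by Basu and Ghosh \cite{BG} for square-free order. When the order has a square factor, even the cohomology of a point is intricate; see \cite{AMR,BD,DH,SY,Yan,Zhang}. Our calculation does not take it as input.

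Nonequivariantly, we have
\begin{equation}\label{eqn:classical}
 H^*(BT^n;\Z) \iso \Z[y_1,\dots,y_n] \quad\text{and}\quad H^*(BU(n);\Z)\iso H^*(BT^n;\Z)^{\Sigma_n}.
\end{equation}
Equivariantly, a class will be a family of polynomials, one for each component of each fixed set, related by congruences.

To say this precisely, let $G$ be cyclic of order $p^k$, let $G_j$ be its subgroup of order $p^j$, and let $q_j = p^{k-j}$. Let $M_j$ be the Burnside ring $A(G_j)$ if we use Burnside ring coefficients, and $\Z$ if we use constant coefficients, and set $M_{-1}=0$. We write $\res\colon M_j\to M_{j-1}$ and $\tr\colon M_{j-1}\to M_j$ for restriction and transfer. The components of $(BT^n)^{G_j}$ are indexed by $\chi\in(\Z/p^j)^n$, which we always write as an integer vector with entries in $[0,p^j)$. For $j\geq 1$ we write $\chi = \chi^- + p^{j-1}c$, where $\chi^-$ is the reduction of $\chi$ modulo $p^{j-1}$.

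An \emph{even grading} $\gamma$ assigns to each $\chi\in(\Z/p^k)^n$ a virtual complex representation $\gamma(\chi)$ of $G$, whose restriction to $G_j$ depends only on $\chi$ modulo $p^j$. The fibers of any complex vector bundle give one, and every element of $RO(\Pi BT^n)$ is an even grading up to an integer and, if $p=2$, the sign representation $\sigma$. Let $d(j,\chi) = \dim_\C\gamma(\chi)^{G_j}$.

For $d\in\Z$, let $P_j(d)$ be the group of polynomials $f=\sum_I f_Iy^I$ in $y_1,\dots,y_n$ with
\[
 f_I\in\begin{cases}
  M_j/q_j & \text{if } |I|<d\\
  M_j/q_j\tr M_{j-1} & \text{if } |I|=d\\
  M_{j-1}/q_{j-1} & \text{if } |I|>d.
 \end{cases}
\]
To such an $f$ we attach the two polynomials
\begin{align*}
 f^\downarrow &= \sum_{|I|\leq d} f_Iy^I + \sum_{|I|>d}p^{|I|-d-1}\tr(f_I)y^I \in (M_j/q_j)[y]\\
 f^\uparrow &= \sum_{|I|\leq d} p^{d-|I|}\res(f_I)y^I + \sum_{|I|>d}f_Iy^I \in (M_{j-1}/q_{j-1})[y].
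\end{align*}
We prove the following in \S\S\ref{sec:gradings}--\ref{sec:btn}.

\begin{maintheorem}\label{thm:A}
Let $G$ be cyclic of order $p^k$ and let $\gamma$ be an even grading. Then $H_G^\gamma(BT^n)$ is the kernel, and $H_G^{\gamma+1}(BT^n)$ is the cokernel, of the map
\begin{gather*}
 \partial\colon \bigoplus_{j=0}^k\ \bigoplus_{\chi\in(\Z/p^j)^n} P_j(d(j,\chi))
 \longrightarrow \bigoplus_{j=1}^k\ \bigoplus_{\chi\in(\Z/p^j)^n} (M_{j-1}/q_{j-1})[y],\\
 (\partial f)_{j,\chi} = f_{j-1,\chi^-}^\downarrow(y+c) - \eps_{j,\chi}\,f_{j,\chi}^\uparrow(y).
\end{gather*}
If $\gamma$ is symmetric, the same holds for $BU(n)$ after taking the $\Sigma_n$-invariants of the source and target.
\end{maintheorem}

The $\eps_{j,\chi}$ are explicit units, given in Definition~\ref{def:eps} in terms of the weights of $\gamma$. Products are calculated one component at a time (Theorem~\ref{thm:main}), and the gradings involving $\sigma$ are given by a subcomplex (Proposition~\ref{prop:sign}). In \S\ref{sec:examples} we identify the Euler classes of line bundles, and give the groups in closed form in a cone of gradings.

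Theorem~\ref{thm:A} is a special case of a calculation for all \emph{even} $G$-spaces (Definition~\ref{def:even}), which include Grassmannians, flag varieties, and smooth projective toric varieties. In \S\ref{sec:composite} we remove the restriction on the order of $G$.

\begin{maintheorem}\label{thm:B}
Let $G$ be any finite cyclic group.
\begin{enumerate}
\item If $X$ is $BT^n$, $BU(n)$, or an even $G$-space, then the ring $H_G^{RO(\Pi X)}(X)$ is the fiber product, described in Proposition~\ref{prop:composite}, of rings calculated by Theorem~\ref{thm:main} and Proposition~\ref{prop:sign} for the Sylow subgroups of $G$.
\item For every $n$ and every even grading $\gamma$ on $BU(n)$, restriction gives an isomorphism $H_G^\gamma(BU(n))\iso H_G^\gamma(BT^n)^{\Sigma_n}$.
\end{enumerate}
\end{maintheorem}

For $G=C_2$, the second part is due to Costenoble and Hudson \cite{CH:bt2}. With constant coefficients, the calculation for $BT^n$ and $BU(n)$ in the gradings $\gamma$ and $\gamma+1$ extends to all finite groups whose Sylow subgroups are cyclic (Corollary~\ref{cor:sylow}).

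The proofs in \cite{CH:bu2} and \cite{CH:bt2} proceed by exhibiting a basis over $\HS$, the $RO(G)$-graded cohomology of a point. We show in \S\ref{sec:notfree} that in general there is no such basis.

\begin{maintheorem}\label{thm:C}
Let $G$ be a cyclic group whose order is divisible by $p^2$. Then $H_G^{RO(\Pi X)}(X)$ is not a free $\HS$-module if $X=BU(n)$ with $n\geq 2$, if $X=BT^n$ with $n\geq 3$, or if $X=BT^2$ and $p$ is odd.
\end{maintheorem}

Our starting point is an iteration of the Tate square of Greenlees and May \cite{GM}. That this reduces to a zigzag for cyclic $p$-groups is due to Nikolaus and Scholze \cite[Corollary~II.4.7]{NS} and, for $\Z$-modules, to Ayala, Mazel-Gee, and Rozenblyum \cite{AMR}. The latter used it to find the additive cohomology of a point with constant coefficients for odd $p$, and asked about other spaces, other coefficients, and products. Yan \cite{Yan} and Sikora and Yan \cite{SY} use the same squares to study the cohomology of a point. For $C_2$, our description of the even gradings amounts to the pullback square of \cite[\S2]{CH:bu2}. What we add is that, for an even space, every term of the zigzag is concentrated in even degrees, with either choice of coefficients and any even twisting, and that the terms, maps, and products can all be written down.

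We do not obtain presentations by generators and relations, and Example~\ref{ex:prime} indicates why a closed formula for the groups in all gradings should not be expected. We say nothing about groups with a noncyclic Sylow subgroup, and we do not decide whether the cohomology of $BT^2$ is free for cyclic $2$-groups of order at least $4$.

\section{Gradings and even spaces}\label{sec:gradings}

Unless we say otherwise, $G$ is a finite cyclic group, $\lambda$ is a faithful complex character of $G$, and $\sigma$ is the real sign representation when $|G|$ is even. Cohomology is unreduced, with coefficients in $M=\uA$ or $M=\uZ$.

We use the following facts from \cite[Chapter~3]{CW}; see also \cite{Guide}. Let $\alpha$ be a virtual representation of the fundamental groupoid $\Pi X$. The cohomology of spaces over $X$ in gradings $\alpha+RO(G)$ is represented by a parametrized spectrum. If $E^\alpha(Y)$ denotes the $G$-spectrum of its sections over $Y\to X$, then
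\[
 H_G^{\alpha+\beta}(Y)=\pi^G_{-\beta}E^\alpha(Y)\qquad\text{for }\beta\in RO(G).
\]
An isomorphism of gradings over $Y$ induces an equivalence of these spectra, and for a constant grading $V$ we have $E^V(Y)=F(Y_+,\Sigma^VHM)$. Cup products are represented by pairings $E^\alpha(Y)\smsh E^{\alpha'}(Y)\to E^{\alpha+\alpha'}(Y)$. In particular, $E^\alpha(Y)$ is an $HM$-module. We need module structures only up to homotopy.

\begin{definition}\label{def:even}
A connected finite $G$-CW complex $X$ is \emph{even} if, for each subgroup $H$ and each component $Z$ of $X^H$,
\begin{enumerate}
\item $Z$ is simply connected and contains a $G$-fixed point,
\item $H^*(Z;\Z)$ is free and concentrated in even degrees, and
\item the map $H^*(Z_{h(G/H)};\Z)\to H^*(Z;\Z)$ from Borel cohomology is onto.
\end{enumerate}
\end{definition}

For example, suppose that a torus acts algebraically on a smooth connected complex projective variety with isolated fixed points, and that $G$ acts through the torus. Each $Z$ is then a variety of the same kind, hence is paved by invariant affine cells, and the three conditions follow.

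An \emph{even grading} is a representation of $\Pi X$ by virtual complex bundles over orbits. Groups of equivariant complex isometries are connected, so there is at most one morphism between two such bundles over a given map of orbits. An even grading on an even space is therefore the same thing as a locally constant function $\gamma\colon X^G\to RU(G)$ to the complex representation ring, such that $\gamma(z)|H=\gamma(z')|H$ whenever $z$ and $z'$ lie in the same component of $X^H$.

From now until \S\ref{sec:composite}, $G$ has order $p^k$. We keep the notations $G_j$, $q_j$, and $M_j$ of the introduction, and set $W_j=G/G_j$ and $\lambda_j=\lambda^{p^j}$.

The fixed sets of an even space form a tree. A \emph{vertex of level $j$} is a component $Z$ of $X^{G_j}$, with $j$ regarded as part of the data. The \emph{root} is $X$, of level $0$. If $j\geq1$, the \emph{parent} $Z^-$ of $Z$ is the component of $X^{G_{j-1}}$ containing it. We choose a base point $z(Z)\in Z^G$ for each vertex.

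\begin{lemma}\label{lem:gradings}
If $X$ is even, every element of $RO(\Pi X)$ has the form $\gamma+i$ or, if $p=2$, the form $\gamma-\sigma+i$, where $\gamma$ is even and $i\in\{0,1\}$.
\end{lemma}

\begin{proof}
The category $\Pi X$ is equivalent to its full subcategory on the objects $G/G_j\to\{z(Z)\}$, one for each vertex. Because the vertices are simply connected, the morphisms of this subcategory are generated by the translations of the orbits and one morphism from $Z^-$ to $Z$ for each $Z$ other than the root.

Let $\alpha$ be a representation. The dimension and the orientation character of $\alpha(z)$ can be read off at the root, so they do not depend on $z\in X^G$. After adding $1$ or $\sigma$ or both, we may assume that every $\alpha(z)$ admits a complex structure. It suffices to choose a complex structure on $\alpha(z(Z))$ for each $Z$, so that the virtual $G_{j-1}$-isometries $\theta\colon\alpha(z(Z^-))\to\alpha(z(Z))$ are complex up to homotopy. We do this by induction on the level.

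Two complex structures on a virtual real representation of $G_{j-1}$ differ by a sum of terms $\mu-\bar\mu$, and each character $\mu$ extends to $G$. So we can make the source and target of $\theta$ isomorphic as complex representations of $G_{j-1}$. Then $\theta$ differs from a complex isometry at most by a reflection in a trivial summand and, if $|G_{j-1}|$ is even, a reflection in a sign summand. After stabilizing, we remove the first by conjugating the complex structure on a summand $\C$ of $\alpha(z(Z))$. We remove the second by conjugating it on a character that restricts to twice the sign representation of $G_{j-1}$.
\end{proof}

\section{A preliminary calculation}\label{sec:point}

For a character $\mu$, let $a_\mu\in H_G^\mu(*)$ be its Euler class. The usual cell structure on $S^\mu$ shows that $H_G^{\mu-2i}(*)=\tilde H^G_{2i}(S^\mu)$ vanishes for $i\geq2$, and that for $i=1$ restriction identifies it with $M(G/\ker\mu)$. Let $u_\mu\in H_G^{\mu-2}(*)$ correspond to $1$.

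We take $EW_j=S(\infty\lambda_j)$ and $\tilde EW_j=S^{\infty\lambda_j}$. For a $G$-spectrum $E$, let
\begin{align*}
 F_jE&=F((EW_j)_+,E) & L_jE&=\tilde EW_{j-1}\smsh E\\
 v_jE&=F_jL_jE & t_jE&=L_jv_{j-1}E,
\end{align*}
with $L_0E=E$. We call $E$ \emph{$j$-complete} if $E\to F_jE$ is an equivalence. A $G$-map of $j$-complete spectra that is a $G_j$-equivalence is a $G$-equivalence.

Since $M_j$ is torsion free and $W_j$ acts trivially on it, we have
\[
 \pi^G_{-*}F_jHM=H^*(BW_j;M_j)=M_j[a_j]/(q_ja_j),
\]
where $a_j=c_1(\lambda_j)$. Inflation takes $a_j$ to $pa_{j-1}$. If $p^j\mid w$, then $u_{\lambda^w}$ is invertible in $F_jHM$, and there
\begin{equation}\label{eqn:au}
 a_{\lambda^w}=(w/p^j)\,a_j\,u_{\lambda^w}.
\end{equation}
Hence, for a module $N$ over $F_{j-1}HM$, we have $\pi^G_*L_jN=(\pi_*^GN)[a_{j-1}^{-1}]$. Moreover, $N$ is $j$-complete. For $a_{\lambda_j}=pa_{j-1}u_{\lambda_j}$ is nilpotent in $F_{j-1}HM$, so $F(S^{\infty\lambda_j},N)$ is contractible.

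In particular, if $E$ is an $HM$-module, then $t_jE$ is $j$-complete. Applying $L_j$ to $L_{j-1}E\to v_{j-1}E$ gives a map $L_jE\to t_jE$, which therefore extends naturally to a map $\phi\colon v_jE\to t_jE$. We write $\ell\colon v_{j-1}E\to t_jE$ for the localization map. The following is the form of the zigzag of \cite{NS,AMR} that we need.

\begin{lemma}\label{lem:zigzag}
For an $HM$-module $E$ there is a natural fiber sequence
\[
 E\longrightarrow\prod_{j=0}^kv_jE\xrightarrow{\ \ell-\phi\ }\prod_{j=1}^kt_jE.
\]
\end{lemma}

\begin{proof}
The Tate square for $EW_{j-1}$ shows that $L_{j-1}E$ is the homotopy pullback of $v_{j-1}E\to t_jE\leftarrow L_jE$. The second map factors through $v_jE$. Since $L_0E=E$ and $L_kE=v_kE$, it follows that $E\simeq v_0E\times_{t_1E}v_1E\times_{t_2E}\cdots\times_{t_kE}v_kE$.
\end{proof}

We now calculate the terms for $E=HM$.

\begin{definition}\label{def:rings}
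For $0\leq j\leq k$, let $R_j$ be the evenly graded commutative ring with
\[
 R_j^{2d}=\begin{cases}
 (M_j/q_j)\,a_j^d & \text{if } d>0\\
 M_j/q_j\tr M_{j-1} & \text{if } d=0\\
 (M_{j-1}/q_{j-1})\,b_j^{-d} & \text{if } d<0.
 \end{cases}
\]
Two elements of nonnegative degree, or two of negative degree, are multiplied as the notation suggests. For $m\in M_j$, $m'\in M_{j-1}$, $d\geq0$, and $i>0$,
\[
 (ma_j^d)(m'b_j^i)=\begin{cases}
 p^d\res(m)m'\,b_j^{i-d} & \text{if } i>d\\
 p^{i-1}m\tr(m')\,a_j^{d-i} & \text{if } i\leq d.
 \end{cases}
\]
For $1\leq j\leq k$, let $S_j=(M_{j-1}/q_{j-1})[a_{j-1}^{\pm1}]$. Define $\ell\colon R_{j-1}\to S_j$ and $\phi\colon R_j\to S_j$ by
\begin{align*}
 \ell(ma_{j-1}^d)&=ma_{j-1}^d & \ell(m'b_{j-1}^i)&=p^{i-1}\tr(m')a_{j-1}^{-i}\\
 \phi(ma_j^d)&=p^d\res(m)a_{j-1}^d & \phi(m'b_j^i)&=m'a_{j-1}^{-i}.
\end{align*}
\end{definition}

The relation $a_jb_j=\tr(1)$ is a Burnside ring form of the gold relation of Hill, Hopkins, and Ravenel \cite{HHR}.

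\begin{proposition}\label{prop:point}
There are ring isomorphisms $\pi^G_{-*}v_jHM\iso R_j$ and $\pi^G_{-*}t_jHM\iso S_j$, under which $\ell$ and $\phi$ induce the maps of the same names.
\end{proposition}

\begin{proof}
The case of $v_0HM=F_0HM$ is clear, so let $j\geq1$ and proceed by induction. Apply $F_j$ to the Tate square of $HM$ for $EW_{j-1}$. Two of its corners are already $j$-complete, so we get a homotopy pullback of ring spectra
\[
 \xymatrix{F_jHM\ar[r]\ar[d] & v_jHM\ar[d]\\ F_{j-1}HM\ar[r] & L_jF_{j-1}HM.}
\]
The lower right corner has homotopy $S_j$. By induction, $F_{j-1}HM\to v_{j-1}HM$ induces an isomorphism in positive cohomological degrees, hence after inverting $a_{j-1}$. Thus $L_jF_{j-1}HM\to t_jHM$ is an isomorphism on $\pi_*^G$. This identifies $\pi^G_{-*}t_jHM$ with $S_j$, the map $\ell$ with localization at $a_{j-1}$, and $\phi$ with the right vertical map.

Write $v^r=\pi^G_{-r}v_jHM$. The other three corners are concentrated in even degrees, so the Mayer--Vietoris sequence shows that $v^r=0$ for odd $r$, and for even $r$ gives a short exact sequence
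\[
 0\to H^r(BW_j;M_j)\to v^r\oplus H^r(BW_{j-1};M_{j-1})\to S_j^r\to0.
\]
For $r<0$, it says that $\phi\colon v^r\to S_j^r$ is an isomorphism. For $r>0$, the second summand maps isomorphically to $S_j^r$, so $H^r(BW_j;M_j)\iso v^r$. For $r=0$, it shows that $M_j\to v^0$ is onto, and that $\res$ takes the kernel isomorphically to $q_{j-1}M_{j-1}$. The elements of $q_j\tr M_{j-1}\subset\pi_0^GF_jHM$ are transfers from $G_{j-1}$ to $G$. They lie in the kernel because $v_jHM$ is $G_{j-1}$-contractible. They account for all of it because $\res\tr=p$.

We now have the groups $v^r$ and the map $\phi$. Products of elements of nonnegative degree can be calculated in $F_jHM$, and products landing in negative degree can be calculated in $S_j$. The remaining products, and the formula for $\ell$, follow once we know that $a_j\cdot m'b_j=\tr(m')$.

To see this, let $N\subset M$ be the ideal of transfers from subgroups of $G_{j-1}$, so that $N_{j-1}=M_{j-1}$ and $N_j=\tr M_{j-1}$. The additive calculation above applies to $HN$ and is natural. The element $m'b_j$ comes from $v_jHN$, and for $HN$ the map $\phi\colon \tr M_{j-1}/q_j\to M_{j-1}/q_{j-1}$ in degree $0$ is injective. It takes both $a_j\cdot m'b_j$ and $\tr(m')$ to $pm'$, so they are equal.
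\end{proof}

Next we account for the twisting by a representation. Let
\[
 \tau_j(\lambda^w)=\begin{cases}u_{\lambda^w}&\text{if }p^j\mid w\\ a_{\lambda^w}&\text{otherwise.}\end{cases}
\]
This class is invertible in $v_jHM$. In the second case, that is because $\tilde EW_{j-1}\smsh S(\lambda^w)_+$ is contractible. Extending multiplicatively, we get for each $V\in RU(G)$ an invertible class $\tau_j(V)$ in $v_jHM$, of grading $V-2\dim_\C V^{G_j}$.

For $V=\sum_{w=1}^{p^k}n_w\lambda^w$, let
\[
 \wt_h(V)=\prod_{\nu(w)=h}(w/p^h)^{n_w}\in\Z_{(p)}^\times,
\]
where $\nu$ is the $p$-adic valuation.

\begin{definition}\label{def:eps}
Let $V,V^-\in RU(G)$ have the same restriction to $G_{j-1}$. Let $\eps_j(V,V^-)$ be the unit of $A(G_{j-1})_{(p)}$ whose number of $G_i$-fixed points is
\[
 \wt_{j-1}(V)\prod_{h=i}^{j-2}\wt_h(V-V^-)\qquad\text{for }0\leq i\leq j-1.
\]
We use the same name for its image in $M_{j-1}/q_{j-1}$. The unit in Theorem~\ref{thm:A} is $\eps_{j,\chi}=\eps_j(\gamma(\chi),\gamma(\chi^-))$.
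\end{definition}

To see that there is such a unit, write $V-V^-$ as a sum of differences $\lambda^{w'}-\lambda^w$ with $w'\equiv w\pmod{p^{j-1}}$. If $h=\nu(w)\leq j-2$, then $s=w'/w$ is congruent to $1$ modulo $p^{j-1-h}$, and we can form
\[
 \langle s\rangle=1+\frac{s-1}{p^{j-1-h}}\,[G_{j-1}/G_h].
\]
This has $s$ fixed points under $G_i$ for $i\leq h$ and one for $i>h$, and its inverse is $\langle s^{-1}\rangle$. So $\eps_j(V,V^-)$ is the product of $\wt_{j-1}(V)$ and these units. Note that it is $1$ if $V$ and $V^-$ involve only the characters $\lambda_i$.

The gradings $V^-$ and $V$ are uniquely isomorphic, as even gradings, over $EW_{j-1}$. The isomorphism is multiplication by an invertible class $\theta\in H_G^{V-V^-}(EW_{j-1})$. Restriction to $G_{j-1}$ identifies this group with $M_{j-1}$ and takes $\theta$ to $1$.

\begin{lemma}\label{lem:transition}
Let $d=\dim_\C V^{G_j}$ and $d^-=\dim_\C V^{G_{j-1}}$. In $t_jHM$ we have
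\[
 \tau_j(V)=\eps_j(V,V^-)\,a_{j-1}^{d^--d}\,\theta\,\tau_{j-1}(V^-).
\]
\end{lemma}

\begin{proof}
By (\ref{eqn:au}), $\tau_j(V)=\wt_{j-1}(V)a_{j-1}^{d^--d}\tau_{j-1}(V)$. It remains to compare $\tau_{j-1}(V)$ with $\theta\tau_{j-1}(V^-)$, and by multiplicativity we may take $V=\lambda^{w'}$ and $V^-=\lambda^w$. If $p^{j-1}\mid w$, restriction to $G_{j-1}$ shows that $u_{\lambda^{w'}}=\theta u_{\lambda^w}$.

Otherwise, let $h=\nu(w)$ and choose a positive integer $s'\equiv w'/w\pmod{p^{k-h}}$. Raising to the power $s'$ is a $G$-map $S^{\lambda^w}\to S^{\lambda^{w'}}$, and its class $\psi$ satisfies $\psi a_{\lambda^w}=a_{\lambda^{w'}}$. As a $G_{j-1}$-map it has degree $\langle s'\rangle$, so $\psi=\langle s'\rangle\theta$ over $EW_{j-1}$. Finally, $\langle s'\rangle\equiv\langle w'/w\rangle$ modulo $q_{j-1}$.
\end{proof}

\section{The cohomology of an even space}\label{sec:main}

Let $X$ be even. For a vertex $Z$ of level $j$, let
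\begin{align*}
 R(Z)&=H^*(Z_{hW_j};\Z)\tensor_{H^*(BW_j;\Z)}R_j\\
 S(Z)&=H^*(Z_{hW_{j-1}};\Z)\tensor_{H^*(BW_{j-1};\Z)}S_j\qquad(j\geq1).
\end{align*}
Choose classes in $H^*(Z_{hW_j};\Z)$ lifting a homogeneous basis of $H^*(Z;\Z)$. By the Leray--Hirsch theorem, they form a basis over $H^*(BW_j;\Z)$, hence a basis of $R(Z)$ over $R_j$, and their inflations form a basis of $S(Z)$ over $S_j$. Tensoring $\ell$ with restriction and $\phi$ with inflation gives ring maps
\[
 R(Z^-)\xrightarrow{\ \ell\ }S(Z)\xleftarrow{\ \phi\ }R(Z).
\]

\begin{definition}\label{def:complex}
For an even grading $\gamma$, write $V_Z=\gamma(z(Z))$, $d(Z)=\dim_\C V_Z^{G_j}$, and $\eps_Z=\eps_j(V_Z,V_{Z^-})$. Let $\K_\gamma(X)$ be the two-term complex
\[
 \K^0_\gamma(X)=\bigoplus_Z R(Z)^{2d(Z)}\xrightarrow{\ \partial\ }
 \K^1_\gamma(X)=\bigoplus_{Z\neq\text{root}}S(Z)^{2d(Z^-)},
\]
where
\[
 (\partial f)_Z=\ell(f_{Z^-})-\eps_Z\,a_{j-1}^{d(Z^-)-d(Z)}\phi(f_Z).
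\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $G$ be cyclic of order $p^k$, let $X$ be even, and let $\gamma$ be an even grading. There is an exact sequence
\[
 0\to H_G^\gamma(X)\to\K^0_\gamma(X)\xrightarrow{\partial}\K^1_\gamma(X)\to H_G^{\gamma+1}(X)\to0,
\]
natural for $G$-maps that preserve the base points up to paths in the $G$-fixed set. The component of a class at the root is its image in Borel cohomology.

If $x$ is a class in an even grading, with components $f_Z$, then multiplication by $x$ is induced by multiplication by $f_Z$ on $R(Z)$ and by $\ell(f_{Z^-})$ on $S(Z)$. The product of two classes in gradings $\gamma+1$ and $\gamma'+1$ is zero.
\end{theorem}

\begin{proof}
We write $E=E^\gamma$ and calculate the terms of Lemma~\ref{lem:zigzag} for $E(X)$.

The space $X$ is obtained from $X^{G_j}$ by attaching finitely many cells with isotropy contained in $G_{j-1}$. Each contributes to $E(X)$ a spectrum induced from a subgroup of $G_{j-1}$. Such spectra are preserved by $L_{j-1}$ and $F_{j-1}$, since induction and coinduction agree, and they are killed by $L_j$. So
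\[
 v_jE(X)\simeq\prod_Zv_jE(Z)\qquad\text{and}\qquad t_jE(X)\simeq\prod_Zt_jE(Z),
\]
where $Z$ runs through the vertices of level $j$.

All isotropy groups of $Z\times EW_j$ lie in $G_j$, so over this space $\gamma$ is uniquely isomorphic, as an even grading, to the constant grading $V_Z$. This gives
\[
 F_jE(Z)=E(Z\times EW_j)\simeq F_jF(Z_+,\Sigma^{V_Z}HM).
\]
The functors $v_j$ and $t_j$ invert $G_j$-equivalences, and they commute with $F(Z_+,-)$ because $Z$ is finite. Hence
\[
 v_jE(Z)\simeq F(Z_+,\Sigma^{V_Z}v_jHM)\qquad\text{and}\qquad t_jE(Z)\simeq F(Z_+,\Sigma^{V_Z}t_jHM),
\]
compatibly with $\phi$.

Let $N$ be $v_jHM$ or $t_jHM$. It is a $j$-complete module over $F_jHM$. Our chosen classes in $H^*(Z_{hW_j};\Z)$, of degrees $2n_i$ say, give classes in $H^*(Z_{hW_j};M_j)=H_G^*(Z\times EW_j)$, and so a map
\[
 \bigvee_i\Sigma^{-2n_i}N\to F(Z_+,N).
\]
On fixed points under a subgroup of $G_j$, which acts trivially on $Z$, this is an equivalence by the nonequivariant K\"unneth theorem. Both sides are $j$-complete, so it is a $G$-equivalence. By Proposition~\ref{prop:point}, $\pi^G_{-*}F(Z_+,N)$ is therefore $R(Z)$ or $S(Z)$, respectively.

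Thus $v_jE(Z)$ and $t_jE(Z)$ have no odd homotopy groups, and each element of $\pi_0^Gv_jE(Z)$ is uniquely of the form $f\tau_j(V_Z)$ with $f\in R(Z)^{2d(Z)}$. The spectrum $t_jE(Z)$ depends only on $\gamma$ over $Z\times EW_{j-1}$, where we may identify $\gamma$ with $V_{Z^-}$ instead. The two identifications differ by $\theta$. Using the second, we write each element of $\pi_0^Gt_jE(Z)$ as $g\tau_{j-1}(V_{Z^-})$ with $g\in S(Z)^{2d(Z^-)}$. In these coordinates the map from $v_{j-1}E(Z^-)$ is $\ell$, and by Lemma~\ref{lem:transition} the map from $v_jE(Z)$ is $\eps_Za_{j-1}^{d(Z^-)-d(Z)}\phi$. The exact sequence is now the homotopy sequence of Lemma~\ref{lem:zigzag}. The only choices it involves are the $V_Z$, which gives naturality.

For the products, the functors $v_j$ and $t_j$ and the maps between them respect pairings, and $\tau_j(V+V')=\tau_j(V)\tau_j(V')$. Multiplication by a class $x$ of grading $\alpha$ is a map $E^\gamma(X)\to E^{\gamma+\alpha}(X)$. It induces a map of the sequences of Lemma~\ref{lem:zigzag}, given on each term by multiplication by the image of $x$ in that term. If $\alpha$ is even, those images are the $f_Z$ and the $\ell(f_{Z^-})$. If $\alpha=\gamma'+1$ they are zero, so $x$ annihilates the image of $\K^1_\gamma(X)$.
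\end{proof}

By Lemma~\ref{lem:gradings}, this covers all gradings when $p$ is odd. Suppose that $p=2$ and $k\geq1$. Let $e_j=(q_j/2)a_j$ for $j<k$ and let $e_k=1$. Let $\K_{\gamma-\sigma}(X)\subset\K_\gamma(X)$ consist of the elements whose components at each vertex $Z$ of level $j$ lie in $e_jR(Z)$ and $e_{j-1}S(Z)$.

\begin{proposition}\label{prop:sign}
$\K_{\gamma-\sigma}(X)$ is a subcomplex, with kernel $H_G^{\gamma-\sigma}(X)$ and cokernel $H_G^{\gamma-\sigma+1}(X)$. Products are calculated as in Theorem~\ref{thm:main}, except that the product of a component $e_if$ of $\K_{\gamma-\sigma}$ and a component $e_if'$ of $\K_{\gamma'-\sigma}$ is the component $e_iff'$ of $\K_{\gamma+\gamma'-2\sigma}$.
\end{proposition}

\begin{proof}
Let $G'=G_{k-1}$, for which $X$ is again even. Restriction from $\K_\gamma(X)$ to the corresponding complex for $G'$ kills the terms of level $k$, and in the other terms it replaces each $q_i$ by $q_i/2$. It is onto, and by Definition~\ref{def:rings} its kernel is $\K_{\gamma-\sigma}(X)$. The cofibration $(G/G')_+\to S^0\to S^\sigma$ then shows that the terms of Lemma~\ref{lem:zigzag} for $\Sigma^{-\sigma}E^\gamma(X)$ have no odd homotopy, and that multiplication by the Euler class $a_\sigma$ identifies their zeroth homotopy groups with this kernel.

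For $i<k$ we have $a_\sigma^2=e_iu_{2\sigma}$ by (\ref{eqn:au}). So the component $e_if$ stands for $a_\sigma u_{2\sigma}^{-1}f\tau_i(V)$, and the product of two of these is $e_iff'\tau_i(V+V'-2\sigma)$. For $i=k$, it stands for $a_\sigma^{-1}f\tau_k(V)$, and the same formula holds.
\end{proof}

Costenoble and Hudson showed that the K\"unneth and projective bundle formulas fail in the extended grading \cite{CH:bt2}. Both hold at each vertex, so Theorem~\ref{thm:main} still calculates the cohomology of products and projective bundles.

\begin{proposition}
Let $X$ and $X'$ be even, and let $\xi$ be a nonzero complex $G$-vector bundle over $X$. Then $X\times X'$ and $\PP(\xi)$ are even. The vertices of level $j$ of $X\times X'$ are the products $Z\times Z'$, and
\[
 R(Z\times Z')=R(Z)\tensor_{R_j}R(Z').
\]
Those of $\PP(\xi)$ are the $\PP(\xi_w)$, where $\xi_w$ is a nonzero eigenbundle of $\xi|Z$ on which $G_j$ acts by $\lambda^w$. If $\xi_w$ has rank $r$, then
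\[
 R(\PP(\xi_w))=R(Z)[y]\Big/\Big(\sum_{i=0}^r(-1)^ic_i(\xi_w\tensor\lambda^{-w})y^{r-i}\Big).
\]
\end{proposition}

\begin{proof}
The description of the vertices is clear, and an eigenline over $z(Z)$ is a $G$-fixed point of $\PP(\xi_w)$. Since $\xi_w\tensor\lambda^{-w}$ is a $W_j$-bundle with the same projectivization as $\xi_w$, everything else follows from the corresponding formulas in Borel cohomology.
\end{proof}

\section{The cohomology of $BT^n$ and $BU(n)$}\label{sec:btn}

Let $\Gamma=U(n_1)\times\cdots\times U(n_r)$, with maximal torus $T^n$ and Weyl group $\Sigma$. The equivariant classifying space $B\Gamma$ is the union of the spaces
\[
 X_N=\prod_i\Gr_{n_i}(\C[G]^N),\qquad N\geq n.
\]
A component of $X_N^H$ is a product of Grassmannians, one for each $H$-eigenbundle of each tautological bundle. If $H$ acts on such an eigenbundle by $\lambda^w$, its tensor product with $\lambda^{-w}$ is a $G/H$-bundle, and the Chern classes of these bundles generate the cohomology of the component. So $X_N$ is even. It has the same fundamental groupoid as $B\Gamma$, up to equivalence. We define $\K_\gamma(B\Gamma)$ by the formulas of Definition~\ref{def:complex}.

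\begin{lemma}\label{lem:limit}
Theorem~\ref{thm:main} and Proposition~\ref{prop:sign} hold for $X=B\Gamma$.
\end{lemma}

\begin{proof}
The connectivity of $X_N\to B\Gamma$ on every fixed set tends to infinity with $N$. So, in any one grading, the two spaces have the same cohomology for large $N$. It suffices to show that $\K_\gamma(B\Gamma)\to\K_\gamma(X_N)$ is a quasi-isomorphism for large $N$. The case of $\gamma-\sigma$ then follows by the five lemma.

For a vertex $Z$ of $B\Gamma$, the map $H^*(Z_{hW_j};\Z)\to H^*((Z\cap X_N)_{hW_j};\Z)$ is a split surjection of $H^*(BW_j;\Z)$-modules. For large $N$, its kernel $I$ lies in degrees greater than $2d(Z)$. Hence $(I\tensor R_j)^{2d(Z)}$ involves only negative degrees of $R_j$. It vanishes at the root, and elsewhere $\phi$ takes it isomorphically to $(I\tensor S_j)^{2d(Z)}$. So our map of complexes is onto, and the differential of its kernel is triangular with respect to the level, with invertible diagonal.
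\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\omega_1,\dots,\omega_n$ be the tautological line bundles over $BT^n$. The vertex $Z=(j,\chi)$ is the component on which $G_j$ acts on $\omega_i$ by $\lambda^{\chi_i}$. We choose its base point so that all of $G$ acts by these characters. With $y_i=c_1(\omega_i\tensor\lambda^{-\chi_i})$, we have
\[
 R(Z)=R_j[y_1,\dots,y_n]\qquad\text{and}\qquad S(Z)=S_j[y_1,\dots,y_n].
\]
Because $\chi=\chi^-+p^{j-1}c$, restriction from $Z^-$ to $Z$ is the substitution $y\mapsto y+ca_{j-1}$.

In a given degree, the powers of $a_j$, $b_j$, and $a_{j-1}$ are determined by the monomials in $y$, so we may omit them. This identifies $R(Z)^{2d}$ with $P_j(d)$ and each even degree of $S(Z)$ with $(M_{j-1}/q_{j-1})[y]$. It turns $\ell(f)$ into $f^\downarrow(y+c)$ and $\phi(f)$ into $f^\uparrow(y)$. So $\K_\gamma(BT^n)$ is the complex in the theorem.

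The vertices of $B\Gamma$ correspond to the $\Sigma$-orbits of the $(j,\chi)$, and we use the images of the base points above. By (\ref{eqn:classical}), the Borel cohomology of such a vertex is $H^*(BW_j;\Z)[y]^{\Sigma_\chi}$, where $\Sigma_\chi$ is the stabilizer of $\chi$. Since $\Sigma_\chi$ permutes the monomials, taking invariants commutes with tensoring with $R_j$ or $S_j$. Therefore
\begin{equation}\label{eqn:invariants}
 \K_\gamma(B\Gamma)=\K_\gamma(BT^n)^\Sigma,
\end{equation}
and the case $\Gamma=U(n)$ completes the proof.
\end{proof}

Kernels commute with invariants, so (\ref{eqn:invariants}) has the following consequence.

\begin{corollary}\label{cor:symmetric}
If $G$ has prime power order and $\gamma$ is an even grading on $B\Gamma$, then $H_G^\gamma(B\Gamma)\iso H_G^\gamma(BT^n)^\Sigma$.\qed
\end{corollary}

Cokernels need not commute with invariants, which accounts for the failure of injectivity in an odd grading found in \cite{CH:bt2}.

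\section{Euler classes and examples}\label{sec:examples}

We first locate the Euler classes of line bundles. With Corollary~\ref{cor:symmetric} and multiplicativity, this determines the Euler class of the tautological bundle over $BU(n)$.

\begin{proposition}
Let $\xi$ be a complex line bundle over an even space or over $B\Gamma$. Let $Z$ be a vertex of level $j$, let $\lambda^w$ be the fiber of $\xi$ at $z(Z)$, and let $y=c_1(\xi\tensor\lambda^{-w})\in H^2(Z_{hW_j};\Z)$. The component of the Euler class $e(\xi)$ at $Z$ is
\[
 \begin{cases}
 y+(w/p^j)a_j&\text{if }p^j\mid w\\
 1+(p^h/w)[G_{j-1}/G_h]\,b_jy&\text{if }h=\nu(w)<j.
 \end{cases}
\]
\end{proposition}

\begin{proof}
Over $Z\times EW_j$, the bundle $\xi\tensor\lambda^{-w}$ is pulled back from $\C P^\infty$ with trivial action. Over that space, the Euler class in question lies in $H_G^{\lambda^w}(*)\oplus H_G^{\lambda^w-2}(*)y$. Restricting to a point and to the kernel of $\lambda^w$ shows that it is $a_{\lambda^w}+u_{\lambda^w}y$. We must divide this by $\tau_j(\lambda^w)$, and in the first case we use (\ref{eqn:au}).

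In the second case we need the element $u_{\lambda^w}/a_{\lambda^w}\in R_j^{-2}$, which is determined by its image in $S_j$. For $j=h+1$, that image is $(p^h/w)a_h^{-1}$ by (\ref{eqn:au}). For larger $j$, it is the image under $\ell$ of the corresponding element of $R_{j-1}^{-2}$. The formula follows by induction, because $\ell(m'b_{j-1})=\tr(m')a_{j-1}^{-1}$.
\end{proof}

\begin{example}\label{ex:prime}
Let $G$ have order $p$. Then $f\mapsto f^\uparrow$ maps $P_1(d)$ onto the polynomials over $\F_p$ that vanish to order $d$ at the origin. So $H_G^{\gamma+1}(BT^n)$ is the cokernel of
\[
 \F_p[y]_{\leq d(0,0)}\to\prod_{\chi\in\F_p^n}\F_p[y]/\mathfrak m_\chi^{d(1,\chi)},
\]
where $\mathfrak m_\chi$ is the ideal of the point $\chi$ and its nonpositive powers are the unit ideal. The degree and the multiplicities can be prescribed arbitrarily. A closed formula for these groups in all gradings would thus solve the interpolation problem for arbitrary multiple points with coordinates in $\F_p$.

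As a check, take $p=n=2$, $\gamma=0$, and Burnside ring coefficients. Theorem~\ref{thm:A} gives the ring of quintuples of integers of equal parity. It has rank $5$ and $32$ units, in agreement with \cite{CH:bt2}.
\end{example}

When the degree at each vertex is large compared with the degrees at its children, interpolation is always possible and we do get a closed formula.

\begin{proposition}
Let $\gamma$ be an even grading on $BT^n$ such that $d(Z)\geq\sum_{Y^-=Z}(d(Y)+1)$ for every vertex $Z$, where an empty sum is $0$. Then $H_G^{\gamma+1}(BT^n)=0$ and
\[
 H_G^\gamma(BT^n)\iso\bigoplus_{j=0}^k\ \bigoplus_{Z\text{ of level }j}(M_j/q_j\tr M_{j-1})^{r(Z)}\oplus(M_j/q_j)^{s(Z)},
\]
where
\[
 r(Z)=\binom{d(Z)+n-1}{n-1},\qquad s(Z)=\binom{d(Z)+n-1}{n}-\sum_{Y^-=Z}\binom{d(Y)+n}{n}.
\]
\end{proposition}

\begin{proof}
Write the summand of $\K^1_\gamma$ at $Y$ as $J_Y\oplus J'_Y$, where $J_Y$ is spanned by the monomials of degree at most $d(Y)$ and $J_Y'$ by the rest. The children of $Z$ correspond to integer points $c$ that are distinct modulo $p$. Taking Taylor expansions at these points maps the polynomials of degree less than $d(Z)$ onto $\bigoplus_{Y^-=Z}J_Y$. Indeed, given $Y$, choose for each other child $Y'$ a linear polynomial that vanishes at the point of $Y'$ and is prime to $p$ at the point of $Y$. Raise it to the power $d(Y')+1$, and multiply the product of these by arbitrary polynomials of degree at most $d(Y)$. This works over $\Z_{(p)}$, so we can choose a section with free cokernel.

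Define $h\colon\K^1_\gamma\to\K^0_\gamma$ by these sections on the $J_Y$, and on $J'_Y$ by multiplying by $-\eps_Y^{-1}$ and regarding the result as an element of $R(Y)$. Order the summands of $\K^1_\gamma$ by level, with the $J_Y$ before the $J'_Y$ in each level. Then $\partial h$ is the sum of a unitriangular map and a map with image in $p\K_\gamma^1$. The second comes from applying $\uparrow$ to terms of degree less than $d(Z)$. As $p^k\K^1_\gamma=0$, the map $\partial h$ is invertible. So $\partial$ is onto and its kernel is isomorphic to the cokernel of $h$, which is the group displayed.
\end{proof}

\section{Groups of composite order}\label{sec:composite}

Now let $G$ be any nontrivial finite cyclic group, let $X$ be even or one of the spaces $B\Gamma$, and let $\alpha\in RO(\Pi X)$. For a prime $p$, write $G=P\times Q$, where $P$ is the Sylow $p$-subgroup. Let
\[
 D_p^\alpha=\prod_{J\leq Q}H_P^{\alpha^J}(X^J)^Q\qquad\text{and}\qquad
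 D_0^\alpha=\prod_{J\leq G}H^{\alpha^J}(X^J;\Z)^G.
\]
With constant coefficients, we keep only the factor of the trivial subgroup in each product. Note that $D_p=D_0$ if $p$ does not divide $|G|$. Passage to fixed sets and restriction give ring maps $H_G^\alpha(X)\to D_p^\alpha\to D_0^\alpha$.

\begin{proposition}\label{prop:composite}\leavevmode
\begin{enumerate}
\item The map $H_G^\alpha(X)\to D_p^\alpha$ is an isomorphism after localizing at $p$.
\item $H_G^\alpha(X)$ is the fiber product over $D_0^\alpha$ of the $D_p^\alpha$ for $p$ dividing $|G|$.
\item If $Z$ is a component of $X^J$ and $z\in Z^G$, then $Q$ acts on $H_P^{\alpha^J}(Z)$ by the orientation character of $\alpha(z)^J$.
\end{enumerate}
\end{proposition}

\begin{proof}
As in Lemma~\ref{lem:limit}, we may assume that $X$ is finite.

Part (1) is the usual idempotent splitting. After localizing at $p$, the map is a transformation of cohomology theories on finite complexes over $X$, so it is enough to check it on orbits. Each orbit can be deformed into $X^G$, so over it $\alpha$ is a constant grading. For constant gradings we have a map of $RO(G)$-graded theories, which is an isomorphism if it is one on orbits in integer gradings. For the orbit $G/(P'\times Q')$, both sides are concentrated in grading $0$. There the map is the identity of $\Z_{(p)}$, or else the isomorphism
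\[
 A(P'\times Q')_{(p)}=A(P')\tensor A(Q')_{(p)}\iso\prod_{J\leq Q'}A(P')_{(p)}.
\]

For (2), localize at a prime $r$. If $p\neq r$, then (1), applied to the group $P$, shows that $D_p^\alpha\to D_0^\alpha$ becomes an isomorphism. So the fiber product becomes $D_r^\alpha$, and we apply (1) again.

For (3), note that $Z$ is an even $P$-space whose base points can be chosen in $X^G$. An element $g\in Q$ acts as a $P$-map that fixes these points. It acts trivially on the Borel cohomology of each vertex, because by Definition~\ref{def:even} that ring is a quotient of one of the rings $H^*((-)_{h(G/H)};\Z)$. By naturality in Theorem~\ref{thm:main} and Proposition~\ref{prop:sign}, $g$ therefore acts only through an automorphism of the grading, given at each base point $z$ by its action on $\alpha(z)^J$. On the complex summands, this action is $P$-homotopic to the identity through isometries. On each copy of $\sigma$, it is either the identity or, which requires $p$ odd, a reflection in a $P$-trivial line. Such a reflection acts on cohomology as $-1$.
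\end{proof}

By (3), each component $Z$ contributes to $D_p^\alpha$ either the whole of $H_P^{\alpha^J}(Z)$ or, when the character is nontrivial, nothing. (In the latter case $p$ is odd and the group has no $2$-torsion.)

\begin{proof}[Proof of Theorem~\ref{thm:B}]
If $X$ is even, each component of $X^J$ is an even $P$-space. If $X$ is $BT^n$ or $BU(n)$, each is a $P$-space of the form $B\Gamma$. So the first part is Proposition~\ref{prop:composite}.

For the second part we may localize at $p$. The space $(BT^n)^J$ is a disjoint union of copies of $BT^n$, indexed by $n$-tuples of characters of $J$. The components of $BU(n)^J$ correspond to the $\Sigma_n$-orbits of these tuples, and each is a space $B\Gamma$ whose Weyl group is the stabilizer of a tuple in the orbit. The result now follows from Proposition~\ref{prop:composite} and Corollary~\ref{cor:symmetric}.
\end{proof}

With constant coefficients we can go beyond cyclic groups.

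\begin{corollary}\label{cor:sylow}
Let $G$ be any finite group with a cyclic Sylow $p$-subgroup $P$. If $\gamma$ is an even grading on the $G$-space $B\Gamma$ and $i\in\{0,1\}$, then
\[
 H_G^{\gamma+i}(B\Gamma;\uZ)_{(p)}\iso H_P^{\gamma+i}(B\Gamma;\uZ)_{(p)}^{N_G(P)}.
\]
\end{corollary}

\begin{proof}
These cohomology groups form a cohomological Mackey functor, so the left side consists of the stable elements in the cohomology for $P$, as in \cite[XII.10]{CE}. By Burnside's fusion theorem, an element conjugating a subgroup $H\leq P$ into $P$ lies in $N_G(P)C_G(H)$. So it suffices to show that $g\in C_G(H)$ acts trivially on $H_H^{\gamma+i}(B\Gamma)$. The $H$-map $g\colon B\Gamma\to B\Gamma$ is covered by a map of universal bundles, hence is $H$-homotopic to the identity. The automorphism of $\gamma$ that results is complex, hence is the identity.
\end{proof}

\section{The failure of freeness}\label{sec:notfree}

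Let $G$ be cyclic, let $p$ divide $|G|$, and let $X=B\Gamma$. Consider the map to the mod $p$ reduction of Borel cohomology,
\[
 \beta\colon H_G^\alpha(X)\to B^\alpha(X):=H_G^\alpha(X\times EG)/p.
\]
Freeness puts the following constraint on its image.

\begin{lemma}\label{lem:lifting}
Suppose that $H_G^{\gamma+RO(G)}(X)$ is free over $\HS$. If $y\in B^\gamma(X)$ and $a_\lambda y$ is in the image of $\beta$, then so is $y$.
\end{lemma}

\begin{proof}
We first prove the statement for a point, in any grading $\alpha\in RO(G)$. The group $H_G^\alpha(EG)$ is the cohomology of $G$ in degree $\dim\alpha$, with possibly twisted integer coefficients, so we may assume that $\dim\alpha\geq0$. Then multiplication by $a_\lambda$ is onto $H_G^{\alpha+\lambda}(EG)$ and is injective modulo $p$. If $\beta(x)=a_\lambda y$, the image of $x$ in $H_G^{\alpha+\lambda}(EG)$ is therefore $a_\lambda\tilde y$ for some $\tilde y$ reducing to $y$. The fiber of $a_\lambda\colon\Sigma^\alpha HM\to\Sigma^{\alpha+\lambda}HM$ is $S(\lambda)_+\smsh\Sigma^\alpha HM$, which is unchanged by $F(EG_+,-)$ because $S(\lambda)$ is a finite free complex. The resulting Mayer--Vietoris sequence shows that $\tilde y$ comes from $H_G^\alpha(*)$.

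Next, if $\dim\alpha(z)^H$ is sufficiently negative for all $z\in X^G$ and all $H\neq1$, then $H_G^\alpha(X)\to H_G^\alpha(X\times EG)$ is a $p$-local isomorphism. Indeed, in the complexes calculating the factors of $D_p^\alpha$, every map $\phi$ is then an isomorphism, so only the root contributes, and it vanishes unless $J=1$. The same is true for a point. Multiplication by $u_\lambda$ lowers all of these dimensions and is an isomorphism on Borel cohomology. So $B^{\gamma+RO(G)}(X)$ is obtained from $H_G^{\gamma+RO(G)}(X)$ by inverting $u_\lambda$ and reducing modulo $p$, and likewise for a point.

It follows that $\beta$ takes a basis over $\HS$ to a basis over $B^{RO(G)}(*)$. Expand $y$ in this basis and apply the case of a point to each coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let the Sylow subgroup $P$ have order $p^k$, with $k\geq2$. We use the notation of Theorem~\ref{thm:A} for $P$. Let $\Omega\subset\Z^n$ consist of the zero vector and all permutations of $(1,p-1,0,\dots,0)$. Set
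\[
 d(j,\chi)=\begin{cases}1&\text{if }j\leq2\text{ and }\chi\in\Omega\\-1&\text{otherwise.}\end{cases}
\]
These are the dimensions of the symmetric even grading
\[
 \gamma(\chi)=\sum_{j=0}^k(d_j-d_{j+1})\lambda_j,\qquad\text{where }d_j=d(j,\chi\bmod p^j)\text{ and }d_{k+1}=0.
\]
We regard $\gamma$ as a grading for $G$ by inflating these representations along $G\to P$. For both $\gamma$ and $\gamma+\lambda$, all the units $\eps_{j,\chi}$ are $1$. By Proposition~\ref{prop:composite}, the image of $\beta$ in either grading consists of the reductions modulo $p$ of the root components $f_0$ of the elements of $\ker\partial$. Let $c_1$ and $c_2$ be the first two elementary symmetric polynomials in the $y_i$. We will show that $c_1\in B^\gamma(X)$ contradicts Lemma~\ref{lem:lifting}.

In grading $\gamma+\lambda$ the root has degree $2$. Take
\[
 f_0=(1-p)c_1+pc_2\in P_0(2),
\]
which reduces to $a_\lambda c_1$ and vanishes on $\Omega$. For $\chi\in\Omega$ we then have $f_0(y+\chi)=l_\chi+pc_2$, where $l_\chi$ is a linear form with integer coefficients. Put
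\[
 f_{1,\chi}=l_\chi+pc_2\in P_1(1)\qquad\text{and}\qquad f_{2,\chi}=l_\chi+p\tr(1)c_2\in P_2(1).
\]
Then $\partial f$ vanishes at $(1,\chi)$ and $(2,\chi)$. At every remaining vertex $d=-1$, so $\uparrow$ is a bijection and the equation $\partial f=0$ determines the component there from that of its parent. The resulting family is symmetric. Thus $a_\lambda c_1$ is in the image of $\beta$, for both $BT^n$ and $BU(n)$.

Now suppose that $f\in\ker\partial$ in grading $\gamma$, and that $f_0=m_0+\sum_im_iy_i$ reduces to $c_1$, so that $m_i\equiv1\pmod p$ for $i\geq1$. Let $\chi\in\Omega$. Taking constant terms in the equations at $(1,\chi)$ and $(2,\chi)$, we get
\[
 f_0(\chi)\equiv p\res f_{1,\chi}(0)\pmod{p^k}\quad\text{and}\quad
 f_{1,\chi}(0)\equiv p\res f_{2,\chi}(0)\pmod{p^{k-1}}.
\]
Hence $f_0(\chi)\equiv0\pmod{p^2}$. From $\chi=0$ we get $m_0\equiv0$, and from the other points we get
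\[
 m_i+(p-1)m_{i'}\equiv0\pmod{p^2}\qquad\text{for all distinct }i,i'\geq1.
\]
For $BU(n)$ we have $m_1=m_2$, so $p\mid m_1$. If $p$ is odd, adding the congruences for $(1,2)$ and $(2,1)$ gives $p\mid m_1+m_2$. If $p=2$ and $n\geq3$, then $m_1\equiv-m_2\equiv m_3\equiv-m_1\pmod4$, so $m_1$ is even. Each of these contradicts $m_i\equiv1\pmod p$.

So $c_1$ is not in the image of $\beta$, and $H_G^{\gamma+RO(G)}(X)$ is not free. A homogeneous basis of $H_G^{RO(\Pi X)}(X)$ would contain a basis for this coset of gradings, so there is none.
\end{proof}

\end{document}
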